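\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Zh}{\widehat{\mathbf Z}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Brnr}{\Br_{\nr}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\ssu}{\mathrm{ssu}}
\newcommand{\ab}{\mathrm{ab}}
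\newcommand{\rmH}{\mathrm H}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ov}{\overline}

\title[Unramified Brauer groups for arbitrary stabilisers]{Unramified Brauer groups of homogeneous spaces with arbitrary stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a formula for the unramified Brauer group of any homogeneous space $X$ of a connected linear group over a field of characteristic $0$. The stabiliser is arbitrary and $X$ need not have a rational point. In characteristic $p$ we determine the whole group, including its $p$-primary part, when the stabiliser is smooth and the unipotent radicals are split. The formula yields a polynomial time algorithm and, over a number field, an explicit finite set of places outside which the Brauer--Manin pairing is constant. This extends Lagarde's results on finite stabilisers.
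\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $k$ and a linear algebraic $k$-group $G$. The following question is basic to the Galois cohomology of $G$.

\medskip
\noindent\textbf{Approximation problem.} Given a finite set $\Sigma$ of places of $k$, what is the image of
\[\rmH^1(k,G)\longrightarrow\prod_{v\in\Sigma}\rmH^1(k_v,G)\,?\]

For finite constant $G$ this is the Grunwald problem. In general it is a question of weak approximation on a quotient $\SL_r/G$, and the expected answer is a case of a conjecture of Colliot-Thélène:

\begin{conj}
If $X$ is a homogeneous space of a connected linear group over a number field $k$, then $X(k)$ is dense in the subset of $\prod_vX(k_v)$ orthogonal to the unramified Brauer group $\Brnr(X)$.
\end{conj}

Borovoi \cite{Bor96} proved this for connected stabilisers. For semi-simple simply connected ambient groups, Harpaz and Wittenberg \cite{HW} proved it for finite supersolvable stabilisers, and Demeio \cite{Dem} for finite solvable ones. To apply such results one must know $\Brnr(X)$. Transcendental classes matter, even for the existence of a rational point \cite{Linh}.

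Over non-closed fields, $\Brnr(X)$ is understood at two extremes. For connected stabilisers there are formulas of Colliot-Thélène and Kunyavski\u\i\ \cite{CTK} and of Borovoi, Demarche and Harari \cite{BDH}; see also \cite{BM,Dhi}. For finite stabilisers, Bogomolov's formula \cite{Bog87} was extended by Colliot-Thélène \cite{CT14} and Lucchini Arteche \cite{LA19}. Lagarde \cite{Lag} obtained such a formula over every field of characteristic $0$. For $X=\SL_r/G$ with $G$ finite, he turned it into a criterion on central extensions and into an algorithm. Loughran and Santens \cite{LS} have a criterion and an effective procedure for the classifying stack of a finite étale tame group scheme.

For a general stabiliser, the results that we know concern only part of the group. Lucchini Arteche \cite{LA15} treats the algebraic classes. Bogomolov \cite{Bog89} and Saltman \cite{Sal} work over algebraically closed fields of characteristic $0$, and over such fields Linh and Wang \cite{LW} embed $\Brnr(X)$ into the corresponding group for a finite subgroup of the stabiliser. Here we determine the whole group.

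\subsection{Main results}
Let $k$ be a field of characteristic exponent $p$, with separable closure $k_s$. Let $X$ be a homogeneous space of a smooth connected linear $k$-group $H$, and let $G$ be the stabiliser of a point $\ov x\in X(k_s)$. We assume throughout:
\begin{enumerate}
\item[(S)] $G$ is smooth, and the geometric unipotent radicals of $H$ and $G$ are defined and split over $k_s$.
\end{enumerate}
\emph{This condition is empty in characteristic $0$.} Its second half holds if $k$ is perfect, or if $H$ and $G^0$ are reductive. Without changing $X$, we may and do take $H$ quasi-trivial (§\ref{ss:springer}).

Let $F=G/G^0$, let $T$ be the largest toric quotient of $G^0$, and let $M$ be the character lattice of $T$. To $X$ we attach an extension $1\to F\to\pi\to\Gamma_k\to1$, an action of $\pi$ on $M$, and a cocycle $\xi\in Z^2(\pi,T(k_s))$. Let $\nu$ be the order of the image of $\pi$ in $\Aut(M)$. If $k$ is perfect, we can take $\xi$ with values in $T[n]$ for some $n\geq1$. It then defines a profinite extension $\Pi$ of $\pi$ by $T[n\nu]$, with a tautological cochain $x:\Pi\to T[n\nu]$ such that $dx=\xi$. Write $\mu=\Q/\Z(1)$, and let $\chi$ be the cyclotomic character.

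\begin{thm}[Theorems \ref{thm:general} and \ref{thm:tame}]\label{thm:A}
Suppose that $k$ is perfect. Up to $p$-primary torsion, $\Brnr(X)$ is the group of pairs $(a,c)\in Z^1(\pi,M)\times C^2(\pi,\mu)$ with $dc=\xi\cup a$, taken modulo the pairs $(dm,\xi\cup m+db)$, for which the extension
\[1\longrightarrow\mu\longrightarrow\widetilde\Pi\longrightarrow\Pi\longrightarrow1\]
with cocycle $c-x\cup a$ satisfies the following condition.
\begin{enumerate}
\item[$(*)$] If $\tau\in\ker(\Pi\to\Gamma_k)$ has order prime to $p$ and $\gamma\in\Pi$ satisfies $\gamma\tau\gamma^{-1}=\tau^{\chi(\gamma)}$, then the lifts of $\tau$ and $\gamma$ to $\widetilde\Pi$ satisfy the same relation.
\end{enumerate}
For imperfect $k$, the prime-to-$p$ part of $\Brnr(X)$ is the same as over the perfect closure.
\end{thm}

If $p=1$ and $X=\SL_r/G$ with $G$ finite, then $M=0$ and $\Pi=G(k_s)\rtimes\Gamma_k$, and we recover \cite[Theorem~1.2]{Lag}. Its Bogomolov and Galois conditions are the cases of $(*)$ where $\gamma$ has trivial and non-trivial image in $\Gamma_k$. In general, Theorem \ref{thm:A} shows that the semi-simple and unipotent parts of $G$ play no role. The class $\xi$ does play one (§\ref{ss:example}).

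At the characteristic the answer is simpler. Let $\widehat G$ be the character group of $G$.

\begin{thm}[Theorem \ref{thm:wild}]
If $p>1$, every $p$-primary class in $\Brnr(X)$ is algebraic, and
\[\big(\Brnr(X)/\Br_0(X)\big)\{p\}\simeq\Sha^1_\omega(k,\widehat G)\{p\}.\]
\end{thm}

The right-hand side is a cohomological invariant of a finite group acting on $\widehat G$, so it is computed by linear algebra. We show that the same holds away from $p$. Put $N=n\nu|F|$. A \emph{Galois datum} for $X$ is a finite quotient of $\pi$ into which $F$ injects, together with the actions on $M$ and $\mu_{N^2}$ and the cocycle $\xi$, all of which are required to factor through it.

\begin{thm}[Theorem \ref{thm:algo}]\label{thm:C}
Suppose that $X(k)\neq\varnothing$, or that $k$ is a local or global field. There is an algorithm which computes the prime-to-$p$ part of $\Brnr(X)/\Br_0(X)$ from a Galois datum, in time polynomial in $N$ and in the length of the datum. In characteristic $0$ it computes the whole group.
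\end{thm}

Without either hypothesis, the algorithm computes a finite group in which the desired group is the kernel of an explicit map to $\rmH^3(k,\mu)$. For $\SL_r/G$ with $G$ finite, a Galois datum is the input of \cite[Theorem~1.4]{Lag}, whose algorithm enumerates the groups of order $|G|^2$.

The next statement extends to all stabilisers the description of the bad places in \cite[§6]{LA19}, on which the computation of Brauer--Manin sets in \cite{Lag} rests.

\begin{thm}[Theorem \ref{thm:BM}]
Let $k$ be a number field, and let $k_0/k$ be a finite Galois extension which splits $(\pi,M,\xi)$ in the sense of §\ref{sec:BM}. Let $v$ be a finite place, unramified in $k_0$ and not dividing $n|F|$. Then $X(k_v)\neq\varnothing$, and every class in $\Brnr(X)$ is constant on $X(k_v)$.
\end{thm}

Finally, Proposition \ref{prop:roots} shows that the Bogomolov multiplier of a finite group $G$ descends to $k(\zeta_{|G|})$; the field used in \cite[Proposition~1.3]{Lag} is $k(\zeta_{|G|^2})$.

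As in \cite{Lag}, we detect ramification by evaluating at points over fields of Laurent series, following a criterion of Wittenberg. We first extend that criterion to $p$-primary classes. Over these fields, theorems of Bruhat--Tits and Douai dispose of the semi-simple groups, and local duality controls the torus; a similar use of local fields is made in \cite{BDH}. We do not treat the spaces in positive characteristic for which (S) fails.

\subsection{Notation and conventions}
We write $\Gamma_k=\mathrm{Gal}(k_s/k)$, $\ov k$ for an algebraic closure, $\mu$ for the roots of unity of $k_s$, and $\mu_n$ and $T[n]$ for the $n$-torsion of $\mu$ and $T(k_s)$. Cochains are continuous and normalised, and are written additively. Inflation is omitted from the notation. The group $\Sha^1_\omega(k,-)$ consists of the classes that vanish on all procyclic subgroups of $\Gamma_k$.

For a finitely generated extension $\Lambda/k$, the group $\Brnr(\Lambda/k)$ is the intersection of the subgroups $\Br(R)\subset\Br(\Lambda)$, where $R\supset k$ runs through the discrete valuation rings with fraction field $\Lambda$. It is functorial in the pair $k\subset\Lambda$. We put $\Brnr(X)=\Brnr(k(X)/k)$. The image of $\Br(k)$ is $\Br_0(X)$, and $\Br_1(X)=\ker(\Br(X)\to\Br(X_{k_s}))$ is the group of algebraic classes.

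For a connected group $G$ whose unipotent radical is as in (S), we let $G^\ssu$ be the kernel of the map to the largest toric quotient. It is an extension of a semi-simple group by a split unipotent group. We call $G$ \emph{quasi-trivial} if this semi-simple group is simply connected and $G/G^\ssu$ is a quasi-trivial torus.

\section{Preliminaries}

\subsection{Test fields}
A field $L$ is \emph{quasi-finite} if it is perfect and $\Gamma_L\simeq\Zh$. A \emph{test field} is a complete discretely valued field $K$ with quasi-finite residue field. It is a test field \emph{over $k$} if we are given a ring homomorphism $k\to\mathcal O_K$. We do not require that $k$ lie in a coefficient field. We use three classical facts about a test field $K$.

\begin{enumerate}
\item[(L1)] One has $\Br(\mathcal O_K)=0$ and $\Br(K)\simeq\Q/\Z$. For a $K$-torus $S$, the cup product is a perfect pairing between the finite groups $\rmH^1(K,S)$ and $\rmH^1(K,\widehat S)$, and it identifies $\rmH^2(K,S)$ with $\Hom(\widehat S^{\Gamma_K},\Q/\Z)$. See \cite[XIII, §§3--4]{Ser} and \cite[Theorem~I.1.8]{Mil}.
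\item[(L2)] One has $\rmH^1(K,H)=1$ for $H$ semi-simple and simply connected \cite[4.7]{BT}. By dévissage, the same holds for $H$ quasi-trivial.
\item[(L3)] If $K=L((u))$ has characteristic $p>1$, the Artin--Schreier symbol $[f,g)\in\Br(K)$ vanishes if and only if $\mathrm{Res}(f\dlog g)$ has the form $y^p-y$ with $y\in L$ \cite[XIV, §5]{Ser}.
\end{enumerate}

\begin{lem}\label{lem:fields}
\textup{(a)} For any field $\kappa$ and any $\sigma\in\Gamma_\kappa$, there is a quasi-finite field $L\supset\kappa$ such that a topological generator of $\Gamma_L$ induces $\sigma$.

\textup{(b)} Let $K$ be a test field over $k$, let $k_1\subset K$ be finitely generated over $k$, and let $V$ be a smooth integral $k_1$-variety. The points of $V(K)$ above the generic point of $V$ are dense for the valuation topology.
\end{lem}
\begin{proof}
(a) Adjoin to $\ov\kappa$ indeterminates $y_{i,j}$, for $i\ge1$ and $j\in\Z/i$. Extend $\sigma$ by $y_{i,j}\mapsto y_{i,j+1}$, and then to an algebraic closure. All orbits are finite, so the fixed field $L$ is perfect and $\sigma$ generates $\Gamma_L$. This group has quotients of every finite order.

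(b) If $u$ is a uniformiser, $K$ contains $k((u))$. It therefore has infinite transcendence degree over $k_1$. Apply the implicit function theorem to étale coordinates on $V$.
\end{proof}

\subsection{Springer extensions}\label{ss:springer}
Following \cite{Spr}, a \emph{Springer extension} of $\Gamma_K$ by a smooth linear $K_s$-group $G$ is a topological extension of $\Gamma_K$ by the discrete group $G(K_s)$ with two properties. Its elements act on $G(K_s)$ by semilinear automorphisms of $G$; and over an open subgroup of $\Gamma_K$, it is the semi-direct product defined by a model of $G$. The next lemma is a form of a theorem of Douai \cite{Dou}. We prove it in the generality that we need.

\begin{lem}\label{lem:douai}
If $K$ is a test field and $G$ is an extension of a connected semi-simple group by a split unipotent group, then every Springer extension $E$ of $\Gamma_K$ by $G$ splits.
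\end{lem}
\begin{proof}
By dévissage, $G$ may be taken commutative unipotent or semi-simple. In the first case $\rmH^2(\Gamma_K,G(K_s))=0$. Indeed, $G(K_s)$ is uniquely divisible in characteristic $0$, and is $p$-primary in characteristic $p$, where $\mathrm{cd}_p\Gamma_K\le1$.

In the second case let $S$ be a maximal torus, $R$ the root system and $\mathcal W$ the Weyl group. Maximal tori are conjugate over $K_s$, so the normaliser $E_S$ of $S$ in $E$ maps onto $\Gamma_K$. The quotient $E_S/S(K_s)$ is the pullback of $\Aut(R)$ along a homomorphism $\epsilon:\Gamma_K\to\Aut(R)/\mathcal W$. Suppose that $\epsilon$ lifts to a homomorphism $\Gamma_K\to\Aut(R)$ fixing no non-zero vector. This lift cuts out in $E_S$ an extension of $\Gamma_K$ by an anisotropic $K$-torus, which splits by (L1).

To find the lift, we induce from the stabilisers of irreducible components and so assume $R$ irreducible. If $\epsilon$ is trivial, take an unramified homomorphism sending a generator to a Coxeter element. If $\epsilon$ is non-trivial and $-1\notin\mathcal W$, then $\Aut(R)=\mathcal W\times\{\pm1\}$, and we lift $\epsilon$ to $\{\pm1\}$. If $-1\in\mathcal W$, lift $\epsilon$ to diagram automorphisms and multiply by a quadratic character that is non-trivial on $\ker\epsilon$. Such a character exists: $K$ has at least two separable quadratic extensions, while the image of $\epsilon$, a subgroup of $S_3$, has at most one subgroup of index $2$.
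\end{proof}

Every reductive group has a quasi-trivial central extension by a torus \cite[§3]{CT08}. By pullback, so does $H$. Passing to this extension preserves (S), since a central extension of a split unipotent group by a torus splits over $k_s$. \emph{From now on $H$ is quasi-trivial.}

Let $E$ be the stabiliser of $\ov x$ in $H(k_s)\rtimes\Gamma_k$. It is a Springer extension of $\Gamma_k$ by $G$. It acts on $H_{k_s}$ over $X$ by $(g,\sigma)\cdot h=\sigma(h)g^{-1}$. Put
\[W=E/(G^0)^\ssu(k_s),\qquad \pi=E/G^0(k_s),\]
so that $W$ is an extension of $\pi$ by $T(k_s)$. Choose a continuous set-theoretic section $s\mapsto w_s$ with $w_1=1$, and define $\xi$ by $w_sw_{s'}=\xi_{s,s'}w_{ss'}$.

For a field extension $K/k$ and an embedding $k_s\subset K_s$, let $E_K$ and $W_K$ be the groups attached to $X_K$. The map $x:W_K\to T(K_s)$ given by $x(t^{-1}w_s)=t$ satisfies $dx=\xi$. A \emph{$K$-section} is a continuous homomorphic section $\rho$ of $W_K\to\Gamma_K$. It amounts to a pair $(\varphi,x_\rho)$, where $\varphi:\Gamma_K\to\pi$ is a homomorphism over $\Gamma_k$ and $x_\rho=\rho^*x$ is a cochain with $dx_\rho=\varphi^*\xi$. The action through $\varphi$ defines a $K$-form $T_\varphi$ of $T$.

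A point $P=h\ov x$ of $X(K)$, with $h\in H(K_s)$, gives the section $\sigma\mapsto(h^{-1}\sigma(h),\sigma)$ of $E_K$, whose image is the stabiliser of $h$. Hence it gives a $K$-section $\rho_P$. Up to conjugation by $G(K_s)$, this depends only on the orbit $H(K)P$.

\begin{lem}\label{lem:points}
If $K\supset k$ is a test field, every $K$-section has the form $\rho_P$ with $P\in X(K)$. If $K$ is a test field over $k$, one can take $P$ above the generic point of $X$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:douai}, the section lifts to a section $\sigma\mapsto(h_\sigma,\sigma)$ of $E_K$. By (L2) we can write $h_\sigma=h^{-1}\sigma(h)$, and then $P=h\ov x$ lies in $X(K)$. The orbit $H(K)P$ is open because $G$ is smooth, so Lemma \ref{lem:fields}(b) applies.
\end{proof}

\subsection{A group of Brauer classes}
\begin{defn}
Let $B$ be the group of pairs $(a,c)\in Z^1(\pi,M)\times C^2(\pi,k_s^*)$ with $dc=\xi\cup a$, modulo the pairs $(dm,\xi\cup m+db)$ with $m\in M$ and $b\in C^1(\pi,k_s^*)$.
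\end{defn}
By construction there is an exact sequence
\begin{equation}\label{eq:B}
M^\pi\xrightarrow{\ \xi\cup\ }\rmH^2(\pi,k_s^*)\longrightarrow B\longrightarrow\rmH^1(\pi,M)\xrightarrow{\ \xi\cup\ }\rmH^3(\pi,k_s^*).
\end{equation}
For $\beta=(a,c)$, the cochain $e=c-x\cup a$ is a $2$-cocycle of $W_K$ with values in $K_s^*$. For a $K$-section $\rho$, put
\[\beta(\rho)=[\rho^*e]\in\Br(K).\]
The pair $(dm,\xi\cup m+db)$ gives $e=d(x\cup m+b)$, and inner automorphisms act trivially on cohomology. So $\beta(\rho)$ depends only on the class of $\beta$ in $B$ and on the conjugacy class of $\rho$. It is compatible with extensions of $K$. Evaluation at the generic point of $X$ gives a homomorphism
\[\br:B\longrightarrow\Br(k(X)),\]
and $\br(\beta)_K=\beta(\rho_P)$ if $P$ is the point given by a $k$-embedding $k(X)\to K$.

Let $B_\nr\subset B$ consist of the classes that vanish on all $K$-sections, for all test fields $K$ over $k$. Adding a cocycle $y\in Z^1(K,T_\varphi)$ to $x_\rho$ subtracts $[y]\cup\varphi^*[a]$ from $\beta(\rho)$. Thus (L1) gives the following, for any test field $K$ over $k$ and any $\varphi:\Gamma_K\to\pi$ over $\Gamma_k$:
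\begin{equation}\label{eq:dual}
\text{if }(a,c)\in B_\nr\text{ and }\varphi^*[\xi]=0\text{ in }\rmH^2(K,T_\varphi),\text{ then }\varphi^*[a]=0.
\end{equation}

\section{A general criterion}

\subsection{Detecting ramification}
For classes of order prime to $p$, the following is a variant of Wittenberg's criterion \cite[Theorem~10.5.12]{CTS}. Our treatment of $p$-torsion borrows from Kato's refined Swan conductor \cite{Kat} and Borger's generic residual perfection \cite{Borg}.

\begin{prop}\label{prop:test}
Let $\Lambda/k$ be finitely generated. A class $\alpha\in\Br(\Lambda)$ is unramified if and only if $\alpha_K=0$ for every $k$-embedding of $\Lambda$ into a test field $K$ over $k$.
\end{prop}
\begin{proof}
If $\alpha$ is unramified, then $\alpha_K\in\Br(\mathcal O_K)=0$. Conversely, let $R\supset k$ be a discrete valuation ring of $\Lambda$ with $\alpha\notin\Br(R)$, and write its completion as $\kappa[[t]]$. Azumaya orders descend from the completion, so $\alpha\notin\Br(\kappa[[t]])$; see \cite[Lemma~3.14]{ABBB}. It suffices to find an injective local homomorphism $\kappa[[t]]\to L[[u]]$, with $L$ quasi-finite, such that $\alpha$ survives in $\Br(L((u)))$.

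Suppose that $\alpha$ dies over $\kappa_s((t))$. Then it dies over the maximal unramified extension of $\kappa((t))$, which is henselian with completion $\kappa_s((t))$. Its Witt residue is a non-zero character of $\Gamma_\kappa$. By Lemma \ref{lem:fields}(a), this character survives over some quasi-finite $L\supset\kappa$, and we take $u=t$.

Otherwise $p>1$. Replacing $\kappa$ by $\kappa_s$ and $\alpha$ by a multiple, we assume that $\kappa$ is separably closed and that $\alpha\in\Br(\kappa((t)))$ has order $p$. Recall the functorial surjection
\[\Omega^1_{\kappa((t))}\longrightarrow\Br(\kappa((t)))[p],\qquad f\dlog g\longmapsto[f,g).\]
It kills $\omega-C\omega$ for every closed form $\omega$, where $C$ is the Cartier operator \cite[§9.2]{GS}. It also kills $f\dlog g$ for $f\in\kappa[[t]]$, by Hensel's lemma. In particular the image of $f\,dg$ does not change when $f$ and $g$ are truncated at a large order.

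Let $\mathcal B$ be the union of $\{t\}$ and a $p$-basis of $\kappa$. We see that $\alpha$ is represented by a form
\[\omega=\sum_{z\in\mathcal B}f_z\dlog z,\qquad f_z\in t^{-1}\kappa[t^{-1}].\]
Choose $\omega$ so that the largest pole order $j\ge1$ of the $f_z$ is minimal. Let $\omega_j=\sum g_z\dlog z$ be the part of degree $-j$ in $t$. If $\omega_j$ were closed, we could replace it by $C\omega_j$, which is zero or homogeneous of degree $-j/p$. Hence $d\omega_j\neq0$. So there are distinct $z_1,z_2\in\mathcal B$ such that, with $\partial_i=z_i\,\partial/\partial z_i$,
\[\partial_2g_{z_1}-\partial_1g_{z_2}=\lambda t^{-j},\qquad\lambda\in\kappa^*.\]

Since $\mathcal B$ is a $p$-basis of $\kappa[t^{\pm1}]$, there is a Taylor homomorphism
\[\Theta:\kappa[t^{\pm1}]\longrightarrow\kappa[t^{\pm1}][[\epsilon_1,\epsilon_2]],\qquad\Theta(f)=f+\epsilon_1\partial_1f+\epsilon_2\partial_2f+\cdots,\]
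which sends $z_i$ to $z_i(1+\epsilon_i)$ and fixes the other elements of $\mathcal B$. It preserves the degree in $t$. Take indeterminates $y_1,y_2$ and compose $\Theta$ with the substitution
\[t=u^{2p},\qquad\epsilon_1=y_1u,\qquad\epsilon_2=y_2u^{2pj-1}.\]
By continuity we get an injective local homomorphism $\kappa[[t]]\to L[[u]]$, for any perfect field $L\supset\kappa(y_1,y_2)$. As $u^{2p}$ and the elements of $L$ are $p$-th powers, the image of $\omega$ is
\[\Big(\Theta(f_{z_1})\frac{\epsilon_1}{1+\epsilon_1}-\Theta(f_{z_2})\frac{\epsilon_2}{1+\epsilon_2}\Big)\frac{du}{u}.\]
A monomial $t^{-i}\epsilon_1^{i_1}\epsilon_2^{i_2}$ with $i\le j$ contributes to the residue only if $i_1+i_2(2pj-1)=2pi$. For $i_2\geq1$ this forces $i_1=i_2=1$ and $i=j$. The residue is therefore $\lambda y_1y_2$ plus an element of $\kappa[y_1]$. It has a simple pole at $y_2=\infty$, so it defines a non-trivial Artin--Schreier extension of $\kappa(y_1,y_2)$. Choose a quasi-finite $L$ over which this extension remains non-trivial, and apply (L3).
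\end{proof}

\begin{lem}\label{lem:torsor}
Let $\Lambda/k$ be finitely generated and let $Z$ be a torsor under a quasi-trivial $\Lambda$-group $H'$. Then $\Br(\Lambda)\to\Br(\Lambda(Z))$ is injective and maps $\Brnr(\Lambda/k)$ onto $\Brnr(\Lambda(Z)/k)$.
\end{lem}
\begin{proof}
The quotient $Z/H'^{\,\ssu}$ is a torsor under a quasi-trivial torus, hence rational. So it suffices to prove the assertion for $Z=\mathbf P^1$, and for torsors under $H'=H'^{\,\ssu}$. In both cases $Z_{\Lambda_s}$ is rational and $\Br(\Lambda)=\Br_1(Z)$; in the second case this is because $Z_{\Lambda_s}$ has constant units and trivial Picard group. An unramified class of $\Lambda(Z)$ dies over $\Lambda_s(Z)$ and has no residues on $Z$. It thus comes from a unique $\alpha\in\Br(\Lambda)$. By (L2) and Lemma \ref{lem:fields}(b), each embedding of $\Lambda$ into a test field over $k$ extends to $\Lambda(Z)$. Hence $\alpha$ is unramified by Proposition \ref{prop:test}.
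\end{proof}

\subsection{The general formula}
Let $Y=H_{k_s}/G^0$. It is a pro-étale Galois cover of $X$ with group $\pi$.

\begin{prop}\label{prop:SL}
Suppose that $H=\SL_r$. Then $\br$ is injective, and its image contains every unramified class that dies over $k_s(Y)$.
\end{prop}
\begin{proof}
Let $\mathcal N\subset k_s(H)^*$ be the group of semi-invariants of $G^0$. The group $W$ acts on $\mathcal N$, and $t\in T(k_s)$ multiplies $f$ by $\wt(f)(t)$, where $\wt(f)\in M$ is the weight. The ring $k_s[H]$ is factorial with constant units. With Hilbert's Theorem 90, this gives exact sequences of $W$-modules
\[0\to k_s(Y)^*\to\mathcal N\xrightarrow{\wt}M\to0,\qquad0\to k_s^*\to\mathcal N\xrightarrow{\mathrm{div}}\Div(Y)\to0.\]
Choose a homomorphism $\lambda:M\to\mathcal N$ splitting $\wt$. Define $x^\circ_s\in T(k_s(Y))=\Hom(M,k_s(Y)^*)$ by
\[w_s\lambda(m)=x_s^\circ(sm)+\lambda(sm).\]
Setting all the functions $\lambda(m)$ equal to $1$ defines a rational section of $H_{k_s}/(G^0)^\ssu\to Y$, and the elements $(x_s^\circ)^{-1}w_s$ fix it. So the $k(X)$-section of the generic point consists of the canonical map $\Gamma_{k(X)}\to\pi$ and of $x^\circ$. For $f\in C^1(\pi,\mathcal N)$ put $\delta f(s,s')=f_s+w_sf_{s'}-f_{ss'}$. Then $x^\circ\cup a=\delta(\lambda a)$, so that
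\[\br(a,c)=[c-\delta(\lambda a)]\in\rmH^2(\pi,k_s(Y)^*)\subset\Br(k(X)).\]

Suppose that this class is zero. Then $c=\delta f$ for a cochain $f$ with $\wt(f)=a$. Thus $\mathrm{div}(f)$ is a cocycle. As $\rmH^1(\pi,\Div(Y))=0$, we have $f_s=b_s+w_sf_0-f_0$ with $f_0\in\mathcal N$ and $b\in C^1(\pi,k_s^*)$. With $m=\wt(f_0)$, this gives $a=dm$ and $c=\xi\cup m+db$. So $\br$ is injective.

Let $z\in Z^2(\pi,k_s(Y)^*)$ represent an unramified class. Its image in $\rmH^2(\pi,\Div(Y))$ is the family of its residues on $X$, so it is zero. Hence there is $f\in C^1(\pi,\mathcal N)$ such that $c=z+\delta f$ has values in $k_s^*$. Taking weights, $a=\wt(f)$ is a cocycle. The cochain $f-\lambda a$ has values in $k_s(Y)^*$, and
\[z=c-x^\circ\cup a-d(f-\lambda a).\]
Applying $d$ gives $dc=\xi\cup a$. Therefore $[z]=\br(a,c)$.
\end{proof}

In characteristic $0$ the next lemma is due to Bogomolov \cite{Bog89}; see \cite{BDH,BM} for positive characteristic. We give a proof covering $p$-torsion under (S).

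\begin{lem}\label{lem:connected}
If $k$ is separably closed, $H=\SL_r$ and $G$ is connected, then $\Brnr(X)=0$.
\end{lem}
\begin{proof}
Choose a central extension $1\to S\to G_1\to G\to1$ with $S$ a torus and $G_1$ quasi-trivial. Let $\partial:\rmH^1(-,G)\to\rmH^2(-,S)$ be its boundary map, and let $\eta\in\rmH^1(k(X),G)$ be the generic fibre of $\SL_r\to X$. Embed $G_1$ in some $\SL_{r'}$ and put $X_1=(\SL_r\times\SL_{r'})/G_1$. By Lemma \ref{lem:torsor}, $\Brnr(X_1)=0$. So any $\alpha\in\Brnr(X)$ dies on the generic fibre of $X_1\to X$. This fibre is a homogeneous space of $\SL_{r'}$ with stabiliser $S$, whose Springer extension has class $\pm\partial\eta$. By \eqref{eq:B} and the injectivity in Proposition \ref{prop:SL}, we have $\alpha=\partial\eta\cup m$ for some $m\in\widehat S$.

Let $K$ be a test field over $k$. By Lemma \ref{lem:fields}(b), each class in $\rmH^1(K,G)$ is the image of $\eta$ under an embedding $k(X)\to K$. Hence $m$ is orthogonal to $\partial\rmH^1(K,G)$. Now let $\theta\in\rmH^2(K,S)=\Hom(\widehat S,\Q/\Z)$ vanish on the image of $\widehat{G_1}$. Push the extension defined by $\theta$ out to a Springer extension of $\Gamma_K$ by $G_1$. It splits modulo $G_1^\ssu$ by (L1), so it splits by Lemma \ref{lem:douai}. This says that $\theta\in\pm\partial\rmH^1(K,G)$, and so $\theta(m)=0$. As $\theta$ was arbitrary, $m$ extends to a character of $G_1$. Thus $\alpha=0$.
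\end{proof}

\begin{thm}\label{thm:general}
The map $\br$ is injective and induces an isomorphism $B_\nr\simeq\Brnr(X)$.
\end{thm}
\begin{proof}
Embed $H$ in $\SL_r$ and put $X'=(\SL_r\times X)/H$. This is a homogeneous space of $\SL_r$ with the same Springer extension as $X$. A point $(g,P)$ of $\SL_r\times X$ gives the same section through either of its images in $X$ and $X'$. Applying Lemma \ref{lem:torsor} to both projections, we may replace $X$ by $X'$ and assume that $H=\SL_r$.

By Lemma \ref{lem:connected}, unramified classes die over $k_s(Y)$. By Proposition \ref{prop:SL}, they lie in the image of the injective map $\br$. By Proposition \ref{prop:test} and Lemma \ref{lem:points}, $\br(\beta)$ is unramified if and only if $\beta\in B_\nr$.
\end{proof}

\section{Refined criteria}

\subsection{Classes of order prime to the characteristic}\label{ss:tame}
Suppose first that $k$ is perfect. Since $T(k_s)$ is divisible, we can choose the $w_s$ so that $\xi$ has values in $T[n]$; one can take for $n$ the order of $[\xi]$. Since $k_s^*/\mu$ is uniquely divisible, we can replace $k_s^*$ by $\mu$ in the definition of $B$. Recall that $\nu$ is the order of the image of $\pi$ in $\Aut(M)$. Put
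\[\Pi=\{t^{-1}w_s:\ t\in T[n\nu],\ s\in\pi\}\subset W,\qquad\ov\Pi=\ker(\Pi\to\Gamma_k).\]
The group $\Pi$ is profinite, and $\ov\Pi$ is finite of exponent dividing $N=n\nu|F|$. The following reduction to a finite subgroup is of the kind used in \cite{CGR,LA15,DLA}.

\begin{lem}\label{lem:finite}
For any perfect field $K\supset k$, every $K$-section is conjugate to one given by a continuous homomorphism $\Gamma_K\to\Pi$ over $\Gamma_k$.
\end{lem}
\begin{proof}
The cochain $nx_\rho$ is a cocycle, and $\nu$ kills $\rmH^1(K,T_\varphi)$ by Hilbert's Theorem 90. As $T(K_s)$ is divisible, $n\nu x_\rho=n\nu\,dt$ for some $t\in T(K_s)$. Replace $x_\rho$ by $x_\rho-dt$.
\end{proof}

A \emph{tame pair} is a pair $(\tau,\gamma)\in\ov\Pi\times\Pi$ such that $\tau$ has order prime to $p$ and $\gamma\tau\gamma^{-1}=\tau^{\chi(\gamma)}$. For $\beta=(a,c)\in B$, let $\widetilde\Pi$ be the extension of $\Pi$ by $\mu$ with cocycle $e=c-x\cup a$. Choose lifts $\tilde\tau,\tilde\gamma\in\widetilde\Pi$ and define the \emph{residue}
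\[r_\beta(\tau,\gamma)=\tilde\gamma\tilde\tau\tilde\gamma^{-1}\tilde\tau^{-\chi(\gamma)}\in\mu.\]
This makes sense because $\tilde\tau$ has finite order prime to $p$. It is independent of the lifts because $\gamma$ acts on $\mu$ by $\chi(\gamma)$. In terms of the cocycle,
\begin{equation}\label{eq:residue}
r_\beta(\tau,\gamma)=e(\gamma,\tau)-e(\tau^q,\gamma)-\sum_{i=1}^{q-1}e(\tau^i,\tau).
\end{equation}
Here $q\geq1$ is any integer congruent to $\chi(\gamma)$ modulo the product of the order of $\tau$ and the order of the group generated by the values of $e$.

Now let $k$ be arbitrary, with perfect closure $k'$. Since $\ov k^*/k_s^*$ is $p$-primary, the groups $B$ of $X$ and of $X_{k'}$ have the same prime-to-$p$ part. We define $\Pi$ and $r_\beta$ using $X_{k'}$.

\begin{thm}\label{thm:tame}
A class $\beta\in B$ of order prime to $p$ lies in $B_\nr$ if and only if $r_\beta(\tau,\gamma)=0$ for every tame pair $(\tau,\gamma)$.
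\end{thm}
\begin{proof}
Let $K$ be a test field over $k$. The tame quotient $D$ of $\Gamma_K$ is the semi-direct product of the tame inertia group, generated by $\tau_0$, and of a copy of $\Zh$, generated by $\gamma_0$, with $\gamma_0\tau_0\gamma_0^{-1}=\tau_0^{\chi(\gamma_0)}$. Since $k\subset\mathcal O_K$, inertia maps trivially to $\Gamma_k$. So a homomorphism $D\to\Pi$ over $\Gamma_k$ is the same thing as a tame pair $(\tau,\gamma)$ such that $\gamma$ and $\gamma_0$ have the same image in $\Gamma_k$. It lifts to $\widetilde\Pi$ exactly when $r_\beta(\tau,\gamma)=0$. Moreover, $\Gamma_K\to D$ has pro-$p$ kernel, and it splits because $\mathrm{cd}_pD\le1$ if $p>1$. Inflation and restriction along a splitting are inverse isomorphisms between $\rmH^2(D,\mu)$ and $\rmH^2(K,\mu)$. The latter is both the prime-to-$p$ part of $\Br(K)$ and the Brauer group of the perfect closure $K'$ of $K$.

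Suppose that all residues vanish, and let $\rho$ be a $K$-section. Over $K'$, it is conjugate to a homomorphism $\Gamma_K\to\Pi$, by Lemma \ref{lem:finite}. The restriction of this homomorphism to $D$ lifts to $\widetilde\Pi$. Hence $\beta(\rho)=0$.

Conversely, let $\beta\in B_\nr$ and let $(\tau,\gamma)$ be a tame pair. By Lemma \ref{lem:fields}(a), choose a quasi-finite $L\supset k'$ such that a generator of $\Gamma_L$ induces the image of $\gamma$ in $\Gamma_k$. For $K=L((u))$, the pair defines a $K$-section $\rho:\Gamma_K\to D\to\Pi$. As $\beta(\rho)=0$, the residue vanishes.
\end{proof}

Theorems \ref{thm:general} and \ref{thm:tame} together prove Theorem \ref{thm:A}.

\subsection{Classes of order a power of the characteristic}
In this paragraph $p>1$.

\begin{prop}\label{prop:procyclic}
If $\Gamma_k$ is procyclic, then $\Brnr(X)\{p\}\subset\Br_0(X)$.
\end{prop}
\begin{proof}
By restriction and corestriction we may assume that $\Gamma_k$ is pro-$p$. It is then trivial or $\Z_p$, since $\mathrm{cd}_p\Gamma_k\le1$. A Sylow pro-$p$ subgroup of $\pi$ is open and maps onto $\Gamma_k$. It defines a homogeneous space of $H$ which is finite étale over $X$, of degree prime to $p$. So we may also assume that $\pi$ is pro-$p$, and write $\pi=F\rtimes\Gamma_k$.

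Put $J_k=\ov k^*/k_s^*$. As $\ov k^*$ is uniquely $p$-divisible,
\[\rmH^2(\pi,k_s^*)=\rmH^1(\pi,J_k)=\Br(k)\oplus V,\qquad V=\Hom_{\Gamma_k}(F^\ab,J_k).\]

We now choose a test field. Let $(b_i)$ be a $p$-basis of $k$, and let $y_i$ be indeterminates. Take a quasi-finite field $L$ containing $k$ and the $y_i$, with $\Gamma_L\to\Gamma_k$ surjective. Make $K=L((u))$ a test field over $k$ through the lift $k\to L[[u]]$ of the inclusion $k\subset L$ that sends $b_i$ to $b_i+y_iu$. An element $f\in k_s$ then has the expansion $f+u\sum_iy_i\,\partial f/\partial b_i+\cdots$. If $f\notin k_s^p$, the coefficient of $u$ is non-zero, so $f\notin K_s^p$. Hence $J_k\to J_K$ is injective.

A homomorphism $\varphi:\Gamma_K\to\pi$ over $\Gamma_k$ determines a class $\psi\in\rmH^1(K,F^\ab)$. The map
\[\varphi^*:\rmH^2(\pi,k_s^*)\longrightarrow\Br(K)\{p\}=\rmH^1(K,J_K)\subset\Q/\Z\]
kills $\Br(k)$, because $\Br(\mathcal O_K)=0$. It sends $v\in V$ to $v_*\psi$.

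\smallskip\noindent\emph{Claim. Every character of a finite subgroup $V_0\subset V$ equals $\varphi^*|_{V_0}$ for some surjective $\varphi$.}\smallskip

Let $v\in V$ be non-zero, and let $A\subset J_K$ be its image. The group $\Gamma_K$ acts on $A\neq0$ through a $p$-group, so it fixes an element of order $p$. This element is the class of $g^{1/p}$ for some $g\in K^*\setminus K^{*p}$. The resulting map $\rmH^1(K,\Z/p)\to\rmH^1(K,A)\to\Br(K)$ is $f\mapsto\pm[f,g)$. It is non-zero by (L3), since $dg\ne0$. As $\mathrm{cd}_p\Gamma_K\le1$, the map $\rmH^1(K,F^\ab)\to\rmH^1(K,A)$ is onto. So $v_*\neq0$. It follows that $\rmH^1(K,F^\ab)\to\Hom(V_0,\Q/\Z)$ is onto.

The Frattini quotient of $\pi$ is $(\Z/p)^j\times\Gamma_k/p$, where $(\Z/p)^j=(F^\ab/p)_{\Gamma_k}$. The map $\rmH^1(K,F^\ab)\to\rmH^1(K,\Z/p)^j$ is onto. The classes $\psi$ that induce the given character of $V_0$ therefore map onto a coset of a subgroup of finite index. Since $\rmH^1(K,\Z/p)$ is infinite, this coset contains a $j$-tuple that is linearly independent modulo $\rmH^1(k,\Z/p)$. Choose a corresponding $\psi$. Using $\mathrm{cd}_p\Gamma_K\le1$ once more, lift the associated homomorphism $\Gamma_K\to F^\ab\rtimes\Gamma_k$ to $\varphi:\Gamma_K\to\pi$. It maps onto the Frattini quotient, so it is surjective. This proves the claim.

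Let $V_1\subset V$ be the image of $\xi\cup M^\pi$. It is finite. For surjective $\varphi$, (L1) shows that $\varphi^*[\xi]=0$ if and only if $\varphi^*$ kills $V_1$. Let $\beta=(a,c)\in B_\nr$. By the claim there is a surjective $\varphi$ killing $V_1$. Then $\varphi^*[a]=0$ by \eqref{eq:dual}, and so $[a]=0$. We may thus take $a=0$, and $c$ is then a cocycle. Suppose that the image of $[c]$ in $V$ does not lie in $V_1$. The claim gives a surjective $\varphi$ which kills $V_1$ but not $[c]$. This $\varphi$ comes from a $K$-section $\rho$, and $\beta(\rho)=\varphi^*[c]\ne0$, a contradiction. Hence $[c]\in\Br(k)+\xi\cup M^\pi$, and $\br(\beta)$ is constant by \eqref{eq:B}. We conclude by Theorem \ref{thm:general}.
\end{proof}

\begin{thm}\label{thm:wild}
One has $\Brnr(X)\{p\}\subset\Br_1(X)$ and $(\Brnr(X)/\Br_0(X))\{p\}\simeq\Sha^1_\omega(k,\widehat G)\{p\}$.
\end{thm}
\begin{proof}
The inclusion is Proposition \ref{prop:procyclic} over $k_s$. For the isomorphism we may assume that $H=\SL_r$, as in the proof of Theorem \ref{thm:general}. Then $X_{k_s}$ has constant units and Picard group $\widehat G$. This gives an exact sequence
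\[0\longrightarrow\Br_1(X)/\Br_0(X)\longrightarrow\rmH^1(k,\widehat G)\longrightarrow\rmH^3(k,k_s^*).\]
The last group has no $p$-torsion, because $\rmH^2(k,J_k)=0$. By Proposition \ref{prop:procyclic}, the $p$-primary unramified classes map into $\Sha^1_\omega(k,\widehat G)$.

Conversely, let $\alpha\in\Br_1(X)$ map into $\Sha^1_\omega(k,\widehat G)$, and embed $k(X)$ into a test field $K$ over $k$. The field $k_1=K\cap k_s$ lies in $\mathcal O_K$ and has procyclic absolute Galois group. So $\alpha$ becomes constant over $k_1$, and $\alpha_K\in\Br(\mathcal O_K)=0$. By Proposition \ref{prop:test}, $\alpha$ is unramified.
\end{proof}

\section{An algorithm for the unramified Brauer group}

In view of Theorems \ref{thm:tame} and \ref{thm:wild}, it remains to compute the prime-to-$p$ part, and for this we may assume that $k$ is perfect. We keep the notation of §\ref{ss:tame}.

\subsection{Reduction to a finite level}
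For a discrete $\pi/F$-module $A$, put $Q(\pi,A)=C^\bullet(\pi,A)/C^\bullet(\pi/F,A)$. The next lemma holds for any profinite group $\pi$ with a finite normal subgroup $F$.

\begin{lem}\label{lem:relative}
Let $U\subset\pi$ be a closed normal subgroup with $U\cap F=1$ that acts trivially on $A$.
\begin{enumerate}
\item[(a)] One has $\rmH^1Q(\pi,A)=\Hom(F,A)^\pi$, and $\rmH^2Q(\pi/U,A)\to\rmH^2Q(\pi,A)$ is injective.
\item[(b)] Let $c\in C^2(\pi,A)$ satisfy $dc\in C^3(\pi/U,A)+C^3(\pi/F,A)$. Then $c(u,s)-c(s,u)$ is biadditive in $(u,s)\in U\times F$. If it vanishes, then $c\in dC^1(\pi,A)+C^2(\pi/U,A)+C^2(\pi/F,A)$.
\item[(c)] The group $\rmH^2Q(\pi,A)$ is killed by $|F|$.
\end{enumerate}
\end{lem}
\begin{proof}
The formula for $\rmH^1Q$ follows from the Hochschild--Serre spectral sequence. Put $R=Q(\pi,A)/Q(\pi/U,A)$, and let $R_0$ be the same complex for the subgroup $F\times U$ of $\pi$. For a profinite group $P$ mapping onto $\Gamma'=\pi/FU$ with kernel $P_0$, the isomorphism $\mathrm R\Gamma(P,A)\simeq\mathrm R\Gamma(\Gamma',\mathrm R\Gamma(P_0,A))$ is functorial in $P$ on the level of complexes. Apply it to $\pi$, $\pi/U$, $\pi/F$ and $\Gamma'$. This gives a spectral sequence $\rmH^i(\Gamma',\rmH^jR_0)\Rightarrow\rmH^{i+j}R$. For $j\ge1$ we have
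\[\rmH^j(F\times U,A)=\rmH^j(F,A)\oplus\rmH^j(U,A)\oplus\rmH^jR_0.\]
By the Künneth formula, $\rmH^0R_0=\rmH^1R_0=0$, and $c\mapsto c(u,s)-c(s,u)$ identifies $\rmH^2R_0$ with the group of continuous biadditive maps $U\times F\to A$. Hence $\rmH^1R=0$, and $\rmH^2R$ injects into $\rmH^2R_0$. This proves (a) and (b).

For (c), apply (a) to $\pi'=\pi\times_{\pi/F}\pi$, with $F\times1$ and $1\times F$ in the roles of $F$ and $U$. We find that $\rmH^2Q(\pi,A)$ injects into $\rmH^2Q(\pi',A)$. The diagonal is a complement to $F\times1$ in $\pi'$. So $\rmH^2Q(\pi',A)$ is the kernel of the restriction from $\pi'$ to a subgroup of index $|F|$.
\end{proof}

Let $B^+$ be the group of pairs $(a,c)\in Z^1(\pi,M)\times C^2(\pi,\mu)$ such that $z=dc-\xi\cup a$ lies in $C^3(\Gamma_k,\mu)$, modulo the pairs $(dm,\xi\cup m+db+c_1)$ with $b\in C^1(\pi,\mu)$ and $c_1\in C^2(\Gamma_k,\mu)$. Sending $(a,c)$ to $[z]$ gives an exact sequence
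\[\Br(k)\longrightarrow B\longrightarrow B^+\longrightarrow\rmH^3(k,\mu).\]
The right-hand side of \eqref{eq:residue} makes sense for any cochain $e$. It is linear in $e$, and it vanishes on coboundaries and on $C^2(\Gamma_k,\mu)$. So residues are defined on $B^+$. Let $B^+_\nr$ be their common kernel. By Theorems \ref{thm:general} and \ref{thm:tame}, the sequence
\begin{equation}\label{eq:plus}
0\longrightarrow\Brnr(X)/\Br_0(X)\longrightarrow B^+_\nr\longrightarrow\rmH^3(k,\mu)
\end{equation}
is exact on prime-to-$p$ parts.

Choose an open normal subgroup $U\subset\pi$ with $U\cap F=1$, acting trivially on $M$ and $\mu_{N^2}$, and such that $\xi$ is inflated from $\Delta=\pi/U$. The \emph{Galois datum} consists of the multiplication table of $\Delta$, the subgroup $F$, the actions of $\Delta$ on $M$ and $\mu_{N^2}$, and the table of $\xi$.

\begin{prop}\label{prop:level}
Every class in $B^+_\nr$ is represented by a pair in $Z^1(\Delta,M)\times C^2(\Delta,\mu_N)$. Such a pair represents $0$ if and only if it equals $(dm,\xi\cup m+db+c_1)$ with $m\in M$, $b\in C^1(\Delta,\mu_{N^2})$ and $c_1\in C^2(\Delta/F,\mu_{N^2})$.
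\end{prop}
\begin{proof}
Let $(a,c)$ represent a class in $B^+_\nr$. As $M$ is torsion-free, $a$ is inflated from the image of $\pi$ in $\Aut(M)$. In particular it is inflated from $\Delta$, and $\nu[a]=0$. By Lemma \ref{lem:relative}(c), the class of $(a,c)$ is killed by $\nu|F|$. Thus $\nu|F|c=\xi\cup m+db+c_1$ for some $m$, $b$, $c_1$. Since $\mu$ is divisible, we can change $c$ within its class so that $\nu|F|c=\xi\cup m$. Then $c$ has values in $\mu_N$.

Let $u\in U$, and let $s\in F$ have order prime to $p$. The elements $w_u$ and $w_s$ commute, $w_s^N=1$, and $u$ acts trivially on $\mu_{N^2}$. So $(w_s,w_u)$ is a tame pair. By \eqref{eq:residue} with $q=1$, its residue is $c(u,s)-c(s,u)$, which is therefore zero. By biadditivity the same holds for all $s\in F$, because $\mu$ has no $p$-torsion. Lemma \ref{lem:relative}(b) now gives the first assertion.

Suppose that such a pair represents $0$. Then $a=dm$ for some $m$ such that the class of $c-\xi\cup m$ in $\rmH^2Q(\Delta,\mu_N)$ dies in $\rmH^2Q(\pi,\mu)$. The kernel of $\rmH^2Q(\pi,\mu_N)\to\rmH^2Q(\pi,\mu)$ is the image of
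\[\Hom(F,\mu/\mu_N)^\pi=\Hom(F,\mu_{N^2}/\mu_N)^\pi.\]
So the class already dies in $\rmH^2Q(\pi,\mu_{N^2})$. By Lemma \ref{lem:relative}(a), it dies in $\rmH^2Q(\Delta,\mu_{N^2})$. The converse is clear.
\end{proof}

\subsection{The algorithm}
\begin{thm}\label{thm:algo}
The group $B^+_\nr$ is finite. A decomposition of it into cyclic groups, with explicit generating pairs $(a,c)$, can be computed in time polynomial in $N$ and in the length of the Galois datum. If $X(k)\ne\varnothing$ or $\rmH^3(k,\mu)=0$, then $B^+_\nr$ and $\Brnr(X)/\Br_0(X)$ have the same prime-to-$p$ part.
\end{thm}
\begin{proof}
Take as unknowns the values of $a:\Delta\to M$ and $c:\Delta^2\to\mu_N$. The conditions that $c$ be normalised, that $da=0$ and that $dc-\xi\cup a\in C^3(\Delta/F,\mu_N)$ are linear.

We next express the vanishing of the residues by few equations; the group $\ov\Pi$ itself may be exponentially large. The subgroup $w_U=\{w_u:u\in U\}$ is normal in $\Pi$. By \eqref{eq:residue}, the residue depends only on the images of $\tau$ and $\gamma$ in $\Pi/w_U$. Fix $s\in F$ of order prime to $p$ and $s'\in\Delta$ with $s'ss'^{-1}=s^q$, where $1\le q\le N^2$ describes the action of $s'$ on $\mu_{N^2}$. Write $\tau=t^{-1}w_s$ and $\gamma=t'^{-1}w_{s'}$. Since $dx=\xi$, the value of $x$ on any word in $\tau$ and $\gamma$ is an affine function of $(t,t')\in T[n\nu]^2$. So the relation $\gamma\tau=\tau^q\gamma$ defines either the empty set or a coset of a subgroup of $T[n\nu]^2$, and the residue \eqref{eq:residue} is an affine function on this coset. The subgroup is generated by at most $2\operatorname{rk}M$ elements. It is thus enough to impose vanishing at $2\operatorname{rk}M+1$ points, which are found by solving a linear system. Each point gives one linear equation in $(a,c)$.

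Altogether we have polynomially many linear equations and congruences. By Proposition \ref{prop:level}, $B^+_\nr$ is the quotient of their solution group by a subgroup defined by another such system. Hermite and Smith normal forms can be computed in polynomial time \cite{KB}, which gives the algorithm. The quotient is finitely generated and killed by $\nu|F|$, hence finite.

If $X(k)\ne\varnothing$, Lemma \ref{lem:finite} gives a section $\rho:\Gamma_k\to\Pi$. Since $de=z$, we get $z=d(\rho^*e)$. So the last map in \eqref{eq:plus} vanishes, and $(a,c-\rho^*e)\in B$ is an explicit lift of $(a,c)$.
\end{proof}

Since $\rmH^3(k,\mu)=0$ for local and global fields, this proves Theorem \ref{thm:C}.

\section{Brauer--Manin sets}\label{sec:BM}

Let $k$ be a number field. Choose an open normal subgroup $U_0\subset\pi$ with $U_0\cap F=1$, acting trivially on $M$ and $\mu_n$, and such that $\xi$ is inflated from $\pi/U_0$. Its image in $\Gamma_k$ is $\Gamma_{k_0}$ for a finite Galois extension $k_0/k$. We say that $k_0$ \emph{splits} $(\pi,M,\xi)$. Let $\Sigma$ be the set of places that are archimedean, ramify in $k_0$, or divide $n|F|$.

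\begin{thm}\label{thm:BM}
Let $\beta=(a,c)\in B_\nr$, with cocycle $e=c-x\cup a$, and put $\alpha=\br(\beta)$.
\begin{enumerate}
\item[(i)] Each $P\in X(k_v)$ gives a homomorphism $\rho:\Gamma_{k_v}\to\Pi$ over $\Gamma_k$, independent of $\beta$, with $\alpha(P)=[\rho^*e]$. If $v$ is finite, every such homomorphism arises in this way.
\item[(ii)] If $v\notin\Sigma$, then $X(k_v)\neq\varnothing$ and $\alpha$ is constant on $X(k_v)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The orbit $H(k_v)P$ is open. It contains points above the generic point of $X$ that are arbitrarily close to $P$. Evaluation of $\alpha$ is locally constant, so $\alpha(P)=\beta(\rho_P)$. Now apply Lemmas \ref{lem:finite} and \ref{lem:points}.

(ii) Replace $k$ by $k_v$, and let $p_v$ be the residue characteristic. Let $U\subset U_0$ be the subgroup that maps isomorphically onto the inertia group. It is normal in $\pi$, and $\pi/U$ is an extension of $\Zh$ by $F$. A splitting of this extension gives a section $\varphi:\Gamma_k\to\pi$ such that $\varphi^*[\xi]$ comes from $\rmH^2(\Zh,T[n])=0$. Hence $X(k)\ne\varnothing$ by Lemma \ref{lem:points}. We may assume that $\beta$ is $\ell$-primary for a prime $\ell$.

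Suppose that $\ell\nmid|F|$. Let $s\in\pi$ lift a Frobenius element. By Lemma \ref{lem:fields}(a), there are a test field $K$ over $k$ and a homomorphism $\Gamma_K\twoheadrightarrow\Zh\to\pi$ over $\Gamma_k$ with $1\mapsto s$. It kills $[\xi]$, so it kills $[a]$ by \eqref{eq:dual}. In the image of $\pi$ in $\Aut(M)$, the element $s$ generates a subgroup of index dividing $|F|$. Hence $[a]=0$. By \eqref{eq:B}, $\beta$ comes from $\rmH^2(\pi,\mu)\{\ell\}=\Br(k)\{\ell\}$, so $\alpha$ is constant.

Suppose that $\ell$ divides $|F|$, so that $\ell\neq p_v$. As in the proof of Proposition \ref{prop:level}, we can take $c$ with values in $\mu_{n\ell^j}$ for some $j$. The group $U$ acts trivially on the roots of unity of order prime to $p_v$, and $w_s^{n|F|}=1$ for $s\in F$. So the tame pairs $(w_s,w_u)$ again show that $c(u,s)=c(s,u)$. By Lemma \ref{lem:relative}(b), we can take $c=c_0+c_1$, with $c_0$ inflated from $\pi/U$ and $c_1$ from $\Gamma_k$. Then $dc_1$ is inflated from both groups, hence from $\Zh$. As $\rmH^3(\Zh,\mu_{n\ell^j})=0$, we can arrange that $dc_1=0$. After subtracting a constant class, we have $c=c_0$. We show that $\alpha$ now vanishes on $X(k)$.

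Let $\rho$ be as in (i). Since $p_v\nmid n$, the $p_v$-primary component of $x_\rho$ is a cocycle. Removing it does not change the value of the $\ell$-primary class $\beta$. So we may assume that $\rho$ has values in the subgroup $\Pi'\subset\Pi$ formed with the prime-to-$p_v$ part of $T[n\nu]$. The subgroup $w_U$ is normal in $\Pi'$, and $e|_{\Pi'}$ is inflated from $\Pi'/w_U$. This quotient is an extension of $\Zh$ by a finite group of order prime to $p_v$. Hence $\Gamma_k\to\Pi'/w_U$ factors through the tame quotient $D$ of $\Gamma_k$. The images of the two standard generators of $D$ lift to a tame pair of $\Pi'$. Its residue vanishes, so the extension of $D$ by $\mu_{n\ell^j}$ defined by $e$ splits. Thus $[\rho^*e]=0$.
\end{proof}

Suppose that $X$ has a rational point, and normalise the generators given by Theorem \ref{thm:algo} at this point. They then vanish at all places outside $\Sigma$. Their cocycles factor through one finite quotient of $\Pi$, to which each $\Gamma_{k_v}$ has finitely many homomorphisms. The Brauer--Manin set is therefore described by a finite table, as in \cite[Theorem~1.6]{Lag}.

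\section{Examples}

In this section $k$ has characteristic $0$ and $X=\SL_r/G$.

\subsection{A transcendental class caused by the extension}\label{ss:example}
Let $k$ be algebraically closed, let $\ell$ be a prime, and let $F=(\Z/\ell)^2$. Let $S$ be the torus whose character lattice is the augmentation ideal $I\subset\Z[F]$. Given a central extension $\widetilde F$ of $F$ by $\Gm$, put $G=S\rtimes\widetilde F$. Both $G^0$ and $F$ have trivial unramified Brauer group, and the $F$-lattice $M=\Z\oplus I$ does not depend on $\widetilde F$.

\begin{prop}
One has $\Brnr(X)=0$ if $\widetilde F$ is split, and $\Brnr(X)\simeq\Z/\ell$ otherwise.
\end{prop}
\begin{proof}
Here $\pi=F$, and $\Gamma_K\simeq\Zh^2$ for every test field $K$ over $k$. If $\widetilde F$ is split, then $[\xi]=0$. A surjection $\Gamma_K\to F$ induces injections on $\rmH^1(F,M)$ and on $\rmH^2(F,\mu)$, so $B_\nr=0$ by \eqref{eq:dual} and \eqref{eq:B}.

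Otherwise $[\xi]$ is a generator of $\rmH^2(F,k^*)\simeq\Z/\ell$, placed in the factor $\Gm$ of $T$. By \eqref{eq:B}, $B=\rmH^1(F,I)\simeq\Z/\ell^2$, and its elements are represented by pairs $(a,0)$. Lifts to $\widetilde F$ of two generators of $F$ never commute. So $\varphi:\Gamma_K\to F$ comes from a $K$-section exactly when its image is cyclic. By (L1), $(a,0)$ lies in $B_\nr$ exactly when $[a]$ dies on all cyclic subgroups of $F$. Restriction to a subgroup of order $\ell$ is the reduction map $\Z/\ell^2\to\Z/\ell$, which gives the result.
\end{proof}

\subsection{Descent of the Bogomolov multiplier}
Let $G$ be a finite constant group. Recall that $\Brnr(X_{\ov k})$ is the Bogomolov multiplier $B_0(G)\subset\rmH^2(G,\mu)$, formed by the central extensions in which commuting elements of $G$ have commuting lifts \cite{Bog87}.

\begin{prop}\label{prop:roots}
If $\mu_{|G|}\subset k$, then $\Brnr(X)/\Br_0(X)\to B_0(G)$ is an isomorphism.
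\end{prop}
\begin{proof}
Let $i$ and $j$ be the exponents of $G$ and of $B_0(G)$. As Schur observed, $\rmH^2(G,\mu)$ is killed by the index of any cyclic subgroup. Arguing prime by prime, we see that $ij$ divides $|G|$.

Represent a class in $B_0(G)$ by a central extension $\widetilde G$ of $G$ by $\mu_j$. Then $\widetilde G\times\Gamma_k$ is an extension of $\Pi=G\times\Gamma_k$ by $\mu_j$. The group $\widetilde G$ is killed by $ij$, and $\chi\equiv1$ modulo $ij$. So condition $(*)$ only says that commuting elements of $G$ have commuting lifts. This proves surjectivity.

An algebraic class is given, modulo constants, by a homomorphism $\psi:\Gamma_k\to\Hom(G,\mu)$. Its residue at the tame pair $((\tau,1),(1,\sigma))$ is $\pm\psi(\sigma)(\tau)$. If the class is unramified, then $\psi=0$. This proves injectivity.
\end{proof}

\begin{thebibliography}{ABBB}
\bibitem[ABBB]{ABBB} A.~Auel, A.~Bigazzi, C.~Böhning, H.-C.~Graf von Bothmer, \emph{Unramified Brauer groups of conic bundle threefolds in characteristic two}, arXiv:1806.02668.
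\bibitem[BM13]{BM} S.~Blinstein, A.~Merkurjev, \emph{Cohomological invariants of algebraic tori}, Algebra Number Theory \textbf{7} (2013).
\bibitem[Bog87]{Bog87} F.~A.~Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987).
\bibitem[Bog89]{Bog89} F.~A.~Bogomolov, \emph{Brauer groups of the fields of invariants of algebraic groups}, Mat. Sb. \textbf{180} (1989).
\bibitem[Borg04]{Borg} J.~Borger, \emph{Conductors and the moduli of residual perfection}, Math. Ann. \textbf{329} (2004).
\bibitem[Bor96]{Bor96} M.~Borovoi, \emph{The Brauer--Manin obstructions for homogeneous spaces with connected or abelian stabilizer}, J. reine angew. Math. \textbf{473} (1996).
\bibitem[BDH13]{BDH} M.~Borovoi, C.~Demarche, D.~Harari, \emph{Complexes de groupes de type multiplicatif et groupe de Brauer non ramifié des espaces homogènes}, Ann. Sci. Éc. Norm. Supér. \textbf{46} (2013).
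\bibitem[BT87]{BT} F.~Bruhat, J.~Tits, \emph{Groupes algébriques sur un corps local, III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987).
\bibitem[CGR06]{CGR} V.~Chernousov, P.~Gille, Z.~Reichstein, \emph{Resolving $G$-torsors by abelian base extensions}, J. Algebra \textbf{296} (2006).
\bibitem[CT08]{CT08} J.-L.~Colliot-Thélène, \emph{Résolutions flasques des groupes linéaires connexes}, J. reine angew. Math. \textbf{618} (2008).
\bibitem[CT14]{CT14} J.-L.~Colliot-Thélène, \emph{Groupe de Brauer non ramifié de quotients par un groupe fini}, Proc. Amer. Math. Soc. \textbf{142} (2014).
\bibitem[CTK06]{CTK} J.-L.~Colliot-Thélène, B.~Kunyavski\u\i, \emph{Groupe de Picard et groupe de Brauer des compactifications lisses d'espaces homogènes}, J. Algebraic Geom. \textbf{15} (2006).
\bibitem[CTS21]{CTS} J.-L.~Colliot-Thélène, A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.
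\bibitem[DLA19]{DLA} C.~Demarche, G.~Lucchini Arteche, \emph{Le principe de Hasse pour les espaces homogènes: réduction au cas des stabilisateurs finis}, Compos. Math. \textbf{155} (2019).
\bibitem[Dem26]{Dem} J.~L.~Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, arXiv:2604.18099.
\bibitem[Dhi26]{Dhi} A.~Dhillon, \emph{Adelic points and unramified Brauer approximation for classifying stacks}, arXiv:2609.02819.
\bibitem[Dou76]{Dou} J.-C.~Douai, \emph{$2$-cohomologie galoisienne des groupes semi-simples}, thèse, Université de Lille, 1976.
\bibitem[GS06]{GS} P.~Gille, T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.
\bibitem[HW20]{HW} Y.~Harpaz, O.~Wittenberg, \emph{Zéro-cycles sur les espaces homogènes et problème de Galois inverse}, J. Amer. Math. Soc. \textbf{33} (2020).
\bibitem[KB79]{KB} R.~Kannan, A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979).
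\bibitem[Kat89]{Kat} K.~Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989).
\bibitem[Lag25]{Lag} L.~Lagarde, \emph{Unramified Brauer groups of homogeneous spaces with finite stabilisers and the Grunwald problem}, arXiv:2506.02600.
\bibitem[Lin26]{Linh} Nguyen Manh Linh, \emph{Homogeneous spaces with transcendental Brauer--Manin obstruction to the Hasse principle}, arXiv:2606.09214.
\bibitem[LW26]{LW} Nguyen Manh Linh, T.~Wang, \emph{Zero-cycles and the algebraic Brauer--Manin obstruction on homogeneous spaces}, arXiv:2611.39009.
\bibitem[LS24]{LS} D.~Loughran, T.~Santens, \emph{Malle's conjecture and Brauer groups of stacks}, arXiv:2412.04196.
\bibitem[LA15]{LA15} G.~Lucchini Arteche, \emph{Groupe de Brauer non ramifié algébrique des espaces homogènes}, Transform. Groups \textbf{20} (2015); arXiv:1312.3103.
\bibitem[LA19]{LA19} G.~Lucchini Arteche, \emph{The unramified Brauer group of homogeneous spaces with finite stabilizer}, Trans. Amer. Math. Soc. \textbf{372} (2019).
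\bibitem[Mil06]{Mil} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, 2006.
\bibitem[Sal90]{Sal} D.~J.~Saltman, \emph{Multiplicative field invariants and the Brauer group}, J. Algebra \textbf{133} (1990).
\bibitem[Ser79]{Ser} J.-P.~Serre, \emph{Local fields}, Springer, 1979.
\bibitem[Spr66]{Spr} T.~A.~Springer, \emph{Nonabelian $H^2$ in Galois cohomology}, Proc. Sympos. Pure Math. \textbf{9} (1966).
\end{thebibliography}
\end{document}
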